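# Directed polymers with very heavy-tailed steps: an exact criterion for strong disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Viveros proved that a directed polymer with step law $K(x)=L(|x|)/|x|$, $L$ slowly varying, has zero free energy at every temperature. He conjectured that it has a strong disorder phase if and only if $K$ has finite entropy. We give a necessary and sufficient condition for a strong disorder phase, in terms of an explicit recursion driven by the tail of $K$. It shows that the conjecture is true for regular tails and false in general. We also characterize the walks on $\mathbb Z^d$ whose free energy vanishes at every temperature. For regular tails we find the exact order of decay of the partition function at low temperature.

## 1. Introduction

### 1.1 The model

Let $K$ be a probability on $\mathbb Z^d$, and let $S_n=X_1+\dots+X_n$ be the random walk with step law $K$, under $\mathbf P$. Let $(\omega_{n,x})$ be i.i.d. under $\mathbb P$, with $\lambda(\beta)=\log\mathbb E e^{\beta\omega}<\infty$ for all real $\beta$. For $\beta\ge0$ put
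$$\zeta_{n,x}=e^{\beta\omega_{n,x}-\lambda(\beta)},\qquad W_N=\mathbf E\prod_{n=1}^N\zeta_{n,S_n}.$$
The martingale $W_N$ has a limit that is either a.s. positive (*weak disorder*) or a.s. zero (*strong disorder*). The two regimes are separated by a threshold $\beta_c\in[0,\infty]$ [CY]. The free energy $p(\beta)=\lim N^{-1}\log W_N\le0$ exists a.s. and is deterministic [Ba]. Let $\bar\beta_c\ge\beta_c$ be the threshold above which $p<0$.

Write
$$H=-\sum_xK(x)\log K(x),\qquad h(\beta)=\beta\lambda'(\beta)-\lambda(\beta),\qquad\gamma=\lambda(2\beta)-2\lambda(\beta).$$
Some statements use the assumption
$$h(\beta)\to\infty\quad\text{as }\beta\to\infty,\tag{E}$$
which holds whenever $\omega$ is unbounded above.

### 1.2 Previous results

Viveros [V] studied the class
$$d=1,\qquad K(x)=L(|x|)/|x|\ \text{ for }x\neq0,\qquad L\text{ slowly varying}.\tag{V}$$
For this class he proved three results.

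1. If $K>0$, then $p(\beta)=0$ for all $\beta$.
2. Strong disorder holds if $h(\beta)>H$.
3. $\beta_c=\infty$ if $K$ is unimodal, satisfies a further tail regularity condition, and $K(n)\ge(\log\log n)^\alpha/(n\log^2n)$ for large $n$, with $\alpha>1$. (The arXiv statement prints $\alpha<-1$, but its discussion and proof use $\alpha>1$.)

He left the range $\alpha\in[-1,1]$ open. He also conjectured [V, Conjecture 1.4] that, for environments unbounded above,
$$\beta_c<\infty\iff H<\infty.\tag{1}$$

Junk and Lacoin [JL1, JL2] later proved that $\beta_c=\bar\beta_c$ whenever $|X_1|$ has a finite moment of some positive order, a condition that excludes (V). In [JL2] they also showed that $\beta_c=0$ exactly when the difference of two independent walks is recurrent, and gave an example with $\beta_c=0$ and $\bar\beta_c=\infty$. I know of no previous resolution of (1) or of the range $\alpha\in[-1,1]$.

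### 1.3 New results

List the support of $K$ as $x_1,x_2,\dots$ with $K(x_1)\ge K(x_2)\ge\cdots$. Let $R$ be the rank of $X_1$ in this list, and put
$$\Psi(t)=\mathbf P(\log R>t)=\min\{K(F^c):|F|\le e^t\}.$$
Call $K$ *tame* if $|x_m|\le Cm^C$ for some $C$ and all $m$. Every law in (V) is tame. Indeed $K(x)=|x|^{-1+o(1)}$, so there is $y_0$ such that $K(y)>K(x)$ whenever $y_0\le|y|\le|x|^{1/2}$.

**Definition.** Let $U\ge0$ be an unbounded random variable and let $A>0$. Set $b_k=1/P(U\ge kA)$ for $k\geq 1$, and
$$a_1=b_1,\qquad a_{k+1}=a_k+(b_{k+1}-b_k)\prod_{j=1}^k\Big(1-\frac1{a_j}\Big).\tag{2}$$
We call $U$ *blocking* if the nondecreasing sequence $(a_k)$ is bounded for every $A>0$. Bounded variables are not blocking.

**Theorem A (exact criterion).** Let $K$ be any probability on $\mathbb Z^d$.

- (a) If $\log R$ is blocking, then $\beta_c=\infty$.
- (b) If $\log^+|X_1|$ is not blocking and (E) holds, then $\beta_c<\infty$.
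- (c) If (E) holds and $K$ is tame, in particular if $K$ satisfies (V), then
$$\beta_c=\infty\iff\log^+|X_1|\text{ is blocking}.$$

Call $\psi:[0,\infty)\to(0,\infty)$ *doubling* if it is nonincreasing and $\psi(t)\le D\psi(2t)$ for some $D$ and all $t$. Such a function decays at most polynomially.

**Theorem B (the conjecture holds for regular tails).** Let $K$ be any probability on $\mathbb Z^d$. If $\Psi\ge\psi$ for a doubling $\psi$ with $\int_0^\infty\psi=\infty$, then $\beta_c=\infty$. Consequently, if $\Psi$ is doubling and (E) holds, then (1) holds.

For example, on $\mathbb Z$ the single hypothesis $K(n)\ge c/(n\log^2n\,\log\log n)$ for large $n$ gives $\Psi(t)\ge c'/(t\log t)$ for large $t$, and hence $\beta_c=\infty$. If $K(n)\asymp(\log\log|n|)^\alpha/(|n|\log^2|n|)$, then $\Psi(t)\asymp(\log t)^\alpha/t$. So under (E), **$\beta_c=\infty$ exactly when $\alpha\ge-1$**. This settles the range left open in [V].

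**Theorem C (the conjecture is false).** Let $\varphi:\mathbb N\to(0,\infty)$ tend to $0$. There is a positive, symmetric, unimodal $K$ satisfying (V) such that

- $\mathbf P(|X_1|\ge m)\ge\varphi(m)$ for infinitely many $m$, and
- $\beta_c<\infty$ for every environment satisfying (E).

In particular, there is such a $K$ with $H=\infty$.

The last theorem gives the optimal hypothesis for result 1 of [V], and replaces its conclusion $W_N=e^{o(N)}$ by a rate.

**Theorem D (free energy and rate of decay).** Let $K$ be any probability on $\mathbb Z^d$.

- (a) For every $\beta$, almost surely $W_N\ge\Psi((\gamma+3)N)-e^{-N}$ for all large $N$.
- (b) If $\sum_xK(x)^\theta=\infty$ for all $\theta\in(0,1)$, then $p\equiv0$. Under (E) the converse holds.
- (c) If $\Psi$ is doubling and $h(\beta)>H$, then both $W_N/\Psi(N)$ and $\Psi(N)/W_N$ are tight.

For instance, if $K(n)\asymp|n|^{-1}(\log|n|)^{-1-a}$ with $a>1$, then $W_N$ has exact order $N^{-a}$ in probability whenever $h(\beta)>H$.

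**Method.** We start from size-biasing, as in [Bi, V]. We reduce both directions of Theorem A to one optimization problem on an i.i.d. sequence. This problem turns out to be a Derrida–Retaux recursion [DR] on a tree whose geometric offspring law varies with the level. The solvability of such recursions through geometric or exponential laws is known in the homogeneous case [HMP, LZ, AHM]. We prove the version we need.

## 2. Preliminaries

**Rank and entropy.** Let $J=-\log K(X_1)$. Since $K(x_m)\le1/m$, we have $\log R\le J$. Also $\mathbf P(J>2t,\,R\le e^t)\le e^te^{-2t}$. Therefore
$$\Psi(t)\le\mathbf P(J>t),\qquad\mathbf P(J>2t)\le\Psi(t)+e^{-t}.\tag{3}$$
In particular, $H=\mathbf EJ$ is finite if and only if $\mathbf E\log R=\int_0^\infty\Psi$ is finite.

**Size-biasing.** Define a law $Q$ on pairs $(S,\omega)$ as follows. Sample $S$ from $\mathbf P$. Given $S$, the $\omega_{n,x}$ are independent. They have the tilted law $\zeta\,d\mathbb P$ at the sites $(n,S_n)$, and the original law elsewhere.

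Under $Q$ the variables $\zeta_{n,S_n}$ are i.i.d. and independent of $S$, with
$$E_Q\,\zeta_{n,S_n}=e^\gamma,\qquad E_Q\log\zeta_{n,S_n}=h(\beta).$$
The $Q$-law of the environment up to time $N$ has density $W_N$ with respect to $\mathbb P$. Thus $1/W_N$ is a nonnegative $Q$-martingale, and $W_N$ converges $Q$-a.s. in $(0,\infty]$. The Lebesgue decomposition
$$Q(F)=\mathbb E[W_\infty1_F]+Q(F\cap\{W_\infty=\infty\}),$$
valid for events $F$ of the environment, gives two standard facts.

- **(S1)** If $\liminf W_N<\infty$ $Q$-a.s., then weak disorder holds.
- **(S2)** If the laws of $\omega$ under $Q$ and $\mathbb P$ are mutually singular, then strong disorder holds.

## 3. A solvable optimization problem

Let $U_1,U_2,\dots$ be i.i.d. copies of $U\ge0$. We view $U_n$ as sitting on the edge $\{n-1,n\}$. For a nonempty finite set $B=\{t_0<\dots<t_r\}\subset\mathbb Z_{\ge0}$, write
$$r(B)=r,\qquad\ell_i=t_i-t_{i-1},\qquad c_U(B)=\sum_{i=1}^r\ \max_{t_{i-1}<n\le t_i}U_n.$$
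Let $\mathcal B$ be the family of such sets with $t_0=0$, and define
$$\Gamma_U(A)=\sup_{B\in\mathcal B}\big(A\,r(B)-c_U(B)\big).$$

### 3.1 Exact solution

Let $Y\ge0$ be unbounded and integer-valued. Put $b_k=1/P(Y\ge k)$, define $a_k$ by (2), and let $f_k=\prod_{j<k}(1-1/a_j)$. Set
$$T_k=\min\{n\ge1:Y_n\ge k\},\qquad\sigma(B)=|B|-c_Y(B),$$
$$G_k=\max\{\sigma(B):0\in B\subset[0,T_k)\}.$$

**Proposition 1.** The variable $G_k$ is geometric on $\{1,2,\dots\}$ with mean $a_k$. Moreover,
$$b_kf_k\le a_k\qquad\text{and}\qquad\sum_{k\ge1}\frac{(1-1/a_k)^{k-1}}{b_k}\le1.\tag{4}$$

*Proof.* Let $G_k^*$ be the maximum of $\sigma(B)$ over all nonempty $B\subset[0,T_k)$, and put $V_k=(G_k^*-k+1)^+$. Then $G_1=V_1=T_1$, which is geometric with mean $b_1=a_1$.

The sequence $(Y_n)$ consists of i.i.d. strings of values less than $k$, possibly empty, each followed by one value at least $k$. These terminating values are i.i.d. and independent of the strings. Hence the edges with $Y_n=k$ cut $[0,T_{k+1})$ into $\nu$ intervals, where $\nu$ is geometric with mean $\mu=b_{k+1}/b_k$. The intervals carry the first $\nu$ terms of an i.i.d. sequence, independent of $\nu$, of copies of the configuration on $[0,T_k)$.

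Suppose $B\subset[0,T_{k+1})$ meets $m$ of these intervals, in the sets $B_1,\dots,B_m$. Each of the $m-1$ gaps between these sets costs exactly $k$. Therefore
$$\sigma(B)-k=\sum_{j=1}^m\big(\sigma(B_j)-k\big).$$
Optimizing separately in each interval gives
$$V_{k+1}=\sum_{j=1}^{\nu}(V_k^{(j)}-1)^+,\qquad G_{k+1}=G_k+\sum_{j=2}^{\nu}(V_k^{(j)}-1)^+,\tag{5}$$
where $V_k^{(j)}$ is the copy of $V_k$ in the $j$-th interval. The last sum is independent of $G_k$.

Fix $s\in(0,1)$ and put $w=(1-s)/s$. A geometric variable with mean $a$ has generating function $1/(1+aw)$. We prove by induction that
$$Es^{G_k}=\frac1{1+a_kw},\qquad1-Es^{V_k}=\frac{b_kf_kw}{1+a_kw}.\tag{6}$$
This holds for $k=1$. Assume it for $k$. The second identity says that $V_k$ is geometric with mean $a_k$ with probability $q_k=b_kf_k/a_k$, and is zero otherwise. By lack of memory,
$$\phi:=1-Es^{(V_k-1)^+}=\frac{b_kf_{k+1}w}{1+a_kw}.$$
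By (2), $1+(\mu-1)\phi=(1+a_{k+1}w)/(1+a_kw)$. Hence
$$E(1-\phi)^{\nu-1}=\frac1{1+(\mu-1)\phi}=\frac{1+a_kw}{1+a_{k+1}w},$$
$$1-E(1-\phi)^\nu=\frac{\mu\phi}{1+(\mu-1)\phi}=\frac{b_{k+1}f_{k+1}w}{1+a_{k+1}w}.$$
Together with (5), this proves (6) for $k+1$.

The first part of (4) is $q_k\le1$. For the second, note that
$$q_k=P(G_k^*\ge k)\ge P(G_k\ge k)=(1-1/a_k)^{k-1},$$
and that $q_k/b_k=f_k-f_{k+1}$ has sum at most $1$. ∎

**Lemma 2.**

- (i) If $U$ is blocking, then $\Gamma_U(A)<\infty$ a.s. for every $A>0$. Otherwise $\Gamma_U(A)=\infty$ a.s. for some $A>0$.
- (ii) If $U$ is blocking, $U'\geq 0$, and $U\le C(1+U')$ under some coupling, then $U'$ is blocking.

*Proof.* (i) If $U$ is bounded, take $A>\operatorname{ess\,sup}U$ and $B=\{0,\dots,n\}$. If $U$ is unbounded, let $Y=\lfloor U/A\rfloor$, so that $P(Y\ge k)=P(U\ge kA)$. From $AY\le U\le AY+A$ we get
$$\Gamma_U(A)\le A\,\Gamma_Y(1)\le\Gamma_U(2A).$$
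Since $T_k\to\infty$, we have $G_k\uparrow1+\Gamma_Y(1)$. By Proposition 1, this limit is a.s. finite if $(a_k)$ is bounded, and a.s. infinite otherwise.

(ii) We have $c_U(B)\le Cr(B)+Cc_{U'}(B)$, so $C\,\Gamma_{U'}(A)\le\Gamma_U(CA+C)$. Now apply (i). ∎

### 3.2 Strengthening the dichotomy

For the polymer we need to replace the supremum by a sum in the blocking case, and to pay for the gap lengths in the other case.

**Proposition 3.**

- (i) If $U$ is blocking, then for every $z\ge0$,
$$\sum_{B\in\mathcal B}e^{z\,r(B)-c_U(B)}<\infty\quad\text{a.s.}$$
- (ii) If $U$ is not blocking, then for some $A>0$,
$$\sup_{B\in\mathcal B}\Big(A\,r(B)-c_U(B)-\sum_i\log\ell_i\Big)=\infty\quad\text{a.s.}\tag{7}$$

*Proof.* We distinguish two cases, which are exhaustive.

*Case 1: there are $\varepsilon>0$ and $u_j\to\infty$ with $P(U\ge u_j)\le e^{-2\varepsilon u_j}$.*

Put $N_j=\lfloor e^{\varepsilon u_j}\rfloor$ and $m_j=\lfloor\varepsilon u_j/2\rfloor$. Fix $v$ with $P(U\le v)\ge1/e$. With probability tending to one, $U_n<u_j$ for all $n\le N_j$.

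The interval $[1,N_j]$ contains $\lfloor N_j/m_j\rfloor$ disjoint blocks of $m_j$ consecutive integers. Independently for each block, all its $U_n$ are at most $v$ with probability at least $e^{-\varepsilon u_j/2}$. So with probability tending to one, some block has this property.

Let $B$ consist of $0$ and such a block. Then
$$r(B)=m_j,\qquad c_U(B)\le u_j+vm_j,\qquad\sum_i\log\ell_i\le\varepsilon u_j.$$
For $A=v+2(2+\varepsilon)/\varepsilon$, the expression in (7) is at least $u_j-O(1)$. Thus (7) holds. By Lemma 2(i), $U$ is not blocking, so there is nothing more to prove in this case.

*Case 2: $P(U\ge t)=e^{-o(t)}$.*

For large $\ell$,
$$Ee^{-\frac12\max_{n\le\ell}U_n}\le\ell^{-3}+P(U<6\log\ell)^\ell\le\ell^{-3}+e^{-\sqrt\ell}.$$
So $m=\sum_\ell\ell\,Ee^{-\frac12\max_{n\le\ell}U_n}$ is finite. Choose $C>0$ with $me^{-C}<1$, and put
$$Z=\sum_{B\in\mathcal B}e^{-Cr(B)-c_U(B)/2}\prod_i\ell_i.$$
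By independence, $EZ=\sum_{r\ge0}(me^{-C})^r<\infty$.

If $U$ is blocking, the sum in (i) is at most $Z\exp\big(\tfrac12\Gamma_U(2z+2C)\big)$, which is a.s. finite by Lemma 2.

Each term of $Z$ is at most $Z$, so $\sum_i\log\ell_i\le Cr(B)+c_U(B)/2+\log Z$ for every $B\in\mathcal B$. Hence
$$(2A+C)\,r(B)-c_U(B)-\sum_i\log\ell_i\ \ge\ 2\big(A\,r(B)-c_U(B)\big)-\log Z.$$
If $U$ is not blocking, Lemma 2 now gives (7), with $2A+C$ in place of $A$. ∎

## 4. Proof of Theorem A

**(a)** We write $K$ as a mixture of uniform laws. Let
$$P(M=m)=m\big(K(x_m)-K(x_{m+1})\big),$$
and, given $M=m$, let $X$ be uniform on $\{x_1,\dots,x_m\}$. Then $X$ has law $K$ and its rank is at most $M$. By Lemma 2(ii), $U=\log M$ is blocking.

Under $Q$, generate the steps of $S$ in this way from i.i.d. labels $\mathbf M=(M_n)$. Given $\mathbf M$, the steps are independent. Convolution does not increase the largest atom, so every atom of the conditional law of $S_t-S_s$ is at most $\min_{s<n\le t}1/M_n$.

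Let $S'$ be an independent copy of the walk. Conditioning also on $S'$, and using independence over disjoint time intervals, we get for $B\in\mathcal B$
$$P(S_t=S'_t\text{ for all }t\in B\mid\mathbf M)\le e^{-c_U(B)}.$$
Now average over the environment and expand the product:
$$E_Q[W_N\mid\mathbf M]=E\Big[\prod_{n=1}^N\big(1+(e^\gamma-1)1_{\{S_n=S'_n\}}\big)\Bigm|\mathbf M\Big]\le\sum_{B\in\mathcal B}e^{\gamma r(B)-c_U(B)}.$$
The right side does not depend on $N$ and is a.s. finite by Proposition 3(i). The conditional Fatou lemma and (S1) give weak disorder for every $\beta$.

**(b)** We construct a function of the environment that is finite under $\mathbb P$ and infinite under $Q$. Let
$$\kappa(\ell,y)=c_d\,\ell^{-2}(1+|y|)^{-d-1},$$
with $c_d$ chosen so that $\kappa$ has total mass $1/2$ on $\mathbb N\times\mathbb Z^d$. With $y_0=0$, put
$$\Phi(\omega)=\sum_{B\in\mathcal B}\ \sum_{y_1,\dots,y_{r(B)}\in\mathbb Z^d}\ \prod_{i=1}^{r(B)}\kappa(\ell_i,y_i-y_{i-1})\,\zeta_{t_i,y_i}.$$
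Then $\mathbb E\Phi=\sum_{r\ge0}2^{-r}=2$, so $\Phi<\infty$ $\mathbb P$-a.s.

Now work under $Q$, and let $U_n=\log^+|X_n|$. We have
$$1+|S_{t_i}-S_{t_{i-1}}|\le2\ell_i\exp\Big(\max_{t_{i-1}<n\le t_i}U_n\Big).$$
Keeping only the term $y_i=S_{t_i}$, we find a constant $C_d$ such that for every $B\in\mathcal B$,
$$\log\Phi\ge\sum_{i=1}^{r(B)}\log\zeta_{t_i,S_{t_i}}-C_d\,r(B)-(d+3)\Big(c_U(B)+\sum_i\log\ell_i\Big).\tag{8}$$

Take $A$ from Proposition 3(ii), and suppose that $h(\beta)>h_0:=C_d+(d+3)A$. By (E), this holds for all large $\beta$. Let $B_j$ be the first set, in a fixed enumeration of $\mathcal B$, for which the expression in (7) is at least $j$. Then $B_j$ depends only on $S$, and $r(B_j)\ge j/A$.

The variables $\log\zeta_{n,S_n}$ are i.i.d. with mean $h(\beta)$ and independent of $S$. By the weak law of large numbers, the first sum in (8) for $B=B_j$ is at least $h_0\,r(B_j)$ with $Q$-probability tending to one. On that event, $\log\Phi\ge(d+3)j$. Thus $\Phi=\infty$ $Q$-a.s., and (S2) gives strong disorder.

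**(c)** For tame $K$ we have $\log^+|X_1|\le C'(1+\log R)$. If $\log^+|X_1|$ is blocking, then so is $\log R$ by Lemma 2(ii), and (a) applies. Otherwise (b) applies. ∎

## 5. Proof of Theorem B

**Lemma 4.** If $t\mapsto P(U>t)$ is doubling and $EU=\infty$, then $U$ is blocking.

*Proof.* Fix $A>0$. The hypotheses give $b_{2k}\le Db_k$ and $\sum_k1/b_k=\infty$. We use (4), for $Y=\lfloor U/A\rfloor$.

If $\liminf a_k/k>0$, then $(1-1/a_k)^{k-1}$ is eventually bounded away from zero, which contradicts (4). So $\liminf a_k/k=0$, and we can fix $k$ with
$$\exp\Big(-\frac{k}{(1+2D)a_k}\Big)\le\frac1{2D}.$$

Put $k_j=2^jk$ and $m_j=b_{k_j}f_{k_j}$. Since $(f_i)$ is nonincreasing, (2) gives
$$a_{k_{j+1}}-a_{k_j}\le f_{k_j}b_{k_{j+1}}\le Dm_j.\tag{9}$$

We claim that $m_j\le2^{-j}a_k$ for all $j$. For $j=0$ this is (4). If it holds up to $j$, then (9) gives $a_{k_{j+1}}\le(1+2D)a_k$. Hence
$$m_{j+1}\le Dm_j\prod_{i=k_j}^{k_{j+1}-1}\Big(1-\frac1{a_i}\Big)\le Dm_j\exp\Big(-\frac{k_j}{(1+2D)a_k}\Big)\le\frac{m_j}2.$$
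This proves the claim. By (9), $\sup_ia_i\le(1+2D)a_k$. ∎

Let $\psi$ be as in Theorem B. Its right-continuous version is the tail of a variable $U$ that is stochastically dominated by $\log R$. By Lemmas 4 and 2(ii), $\log R$ is blocking. Theorem A(a) gives $\beta_c=\infty$.

Now let $\Psi$ be doubling. If $H=\infty$, then by (3) we may take $\psi=\Psi$. If $H<\infty$, then (E) gives $h(\beta)>H$ for large $\beta$. Strong disorder then follows by the argument of [V]. Keeping only the path $S$ gives
$$\log W_n\ge\Sigma_n:=\sum_{i=1}^n\xi_i,\qquad\xi_i=\log\zeta_{i,S_i}+\log K(X_i).\tag{10}$$
Under $Q$ the $\xi_i$ are i.i.d. with mean $h(\beta)-H>0$. So $W_n\to\infty$ $Q$-a.s., and (S2) applies. ∎

## 6. Proof of Theorem C

**Construction.** Let $c=1/200$, $t_0=0$ and $w_1=1$. Given $w_j$, choose an integer $t_j$ so large that $s_j:=t_j/j$ satisfies
$$s_1\ge8,\qquad s_j\ge2s_{j-1}\ \ (j\ge2),\qquad\varphi(\lfloor e^{t_j}\rfloor)\le cw_j.$$
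Then put $w_{j+1}=e^{-s_j}$. It follows that $s_j\ge2^{j+2}$ and $w_{j+1}\le w_j/2$. Define
$$g(u)=\sum_{j\ge1}\frac{w_j}{j}\,e^{-|u-t_j|/j},\qquad K(x)=\frac{c\,g(\log|x|)}{|x|}\quad(x\ne0).$$

We have $g\le2$ and $\int_0^\infty g\le4$. The function $e^{-u}g(u)$ is nonincreasing, because each of its terms is. Comparing sums with integrals gives, for integers $m\ge1$,
$$\sum_{|x|>m}K(x)\le2c\int_{\log m}^\infty g\le\sum_{|x|\ge m}K(x).\tag{11}$$
In particular $\sum_{x\ne0}K(x)\le12c\le1/16$. Put the remaining mass at $0$. Then $K$ is a positive, symmetric, unimodal probability.

**Slow variation.** Let $g_m$ be the sum of the terms of $g$ with $j\ge m$. As $u\to\infty$, each term with $j<m$ is negligible compared with the term $j=m$. So $g(u)\sim g_m(u)$. Also
$$e^{-|v|/m}\le g_m(u+v)/g_m(u)\le e^{|v|/m}.$$
Since $m$ is arbitrary, $g(u+v)/g(u)\to1$ for every $v$. Thus $L(x)=c\,g(\log x)$ is slowly varying, and (V) holds.

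**Lower bound on the tail.** By (11),
$$\mathbf P(|X_1|\ge\lfloor e^{t_j}\rfloor)\ge2c\int_{t_j}^\infty g\ge2cw_j\ge\varphi(\lfloor e^{t_j}\rfloor).$$

**The recursion diverges.** Consider (2) for $U=\log^+|X_1|$ and $A=1$. We have $b_1\ge16$. Moreover,
$$\int_{2t_j}^\infty g\le\sum_{i\le j}w_ie^{-(2t_j-t_i)/i}+2\sum_{i>j}w_i\le2e^{-s_j}+4w_{j+1}=6e^{-s_j}.$$
Applying (11) with $m=\lceil e^{2t_j}\rceil<e^{2t_j+1}$ gives $b_{2t_j+1}\ge e^{s_j}$.

We claim that for every $j\ge1$,
$$a_k\ge16j\quad\text{for all }k>2t_{j-1}.$$
For $j=1$ this follows from $a_1=b_1\ge16$. Suppose it holds up to $j$. Using $1-x\ge e^{-2x}$ on $[0,\frac12]$, we get
$$f_{2t_j+1}\ge\exp\Big(-\sum_{i\le j}\frac{2\cdot2t_i}{16i}\Big)=\exp\Big(-\frac14\sum_{i\le j}s_i\Big)\ge e^{-s_j/2}.$$
By (4),
$$a_{2t_j+1}\ge b_{2t_j+1}f_{2t_j+1}\ge e^{s_j/2}\ge e^{2^{j+1}}\ge16(j+1).$$
Since $(a_k)$ is nondecreasing, the claim follows. So $\log^+|X_1|$ is not blocking, and Theorem A(b) gives $\beta_c<\infty$.

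**Infinite entropy.** Take $\varphi(m)=(\log(m+1))^{-1/2}$. Then $t\,\mathbf P(\log^+|X_1|\ge t)$ is unbounded, so $\mathbf E\log^+|X_1|=\infty$. Since $K$ is tame, $\mathbf E\log R=\infty$. By (3), $H=\infty$. ∎

## 7. Proof of Theorem D

**(a)** Let $F=\{x_m:m>e^t\}$. Then $K(F)=\Psi(t)$, and $K(x)\le e^{-t}$ for $x\in F$. Let $W_N'\le W_N$ be the contribution of the paths with $X_1\in F$. Its mean is $\Psi(t)$.

For two independent walks, conditioning on all steps except $X_1$ shows that $\mathbf P^{\otimes2}(X_1\in F,\,S_n=S_n')\le e^{-t}$. Hence
$$\operatorname{Var}W_N'=\mathbf E^{\otimes2}\Big[1_{\{X_1,X_1'\in F\}}\big(e^{\gamma\#\{1\le n\le N:\,S_n=S_n'\}}-1\big)\Big]\le Ne^{\gamma N-t}.$$
For $t=(\gamma+3)N$, Chebyshev's inequality gives $\mathbb P(W_N'<\Psi(t)-e^{-N})\le Ne^{-N}$. The Borel–Cantelli lemma finishes the proof.

**(b)** Suppose $\sum_xK(x)^\theta=\mathbf Ee^{(1-\theta)J}$ is infinite for all $\theta\in(0,1)$. By (3), $\limsup_{t\to\infty}t^{-1}\log\Psi(t)=0$. Since $\Psi$ is monotone, the same holds along $t=(\gamma+3)N$. By (a), $\limsup N^{-1}\log W_N\ge0$ a.s., so $p(\beta)=0$.

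The converse is the usual fractional moment bound [C]. Suppose $\sum_xK(x)^{\theta_0}<\infty$ for some $\theta_0\in(0,1)$. Then $H<\infty$, and subadditivity gives, for $\theta\in(\theta_0,1]$,
$$\mathbb EW_N^\theta\le\Big(\mathbb E\zeta^\theta\sum_xK(x)^\theta\Big)^N.$$
The expression in parentheses equals $1$ at $\theta=1$, and its derivative there is $h(\beta)-H$. By (E), for large $\beta$ it is therefore less than $1$ at some $\theta<1$. Markov's inequality then gives $p(\beta)<0$.

**(c)** By (a) and doubling, $\liminf W_N/\Psi(N)>0$ a.s. So $\Psi(N)/W_N$ is tight.

For the other bound, fix $u>0$ and let $\tau=\min\{n:\Sigma_n>u\}$, with $\Sigma_n$ as in (10). Under $Q$, this random walk has drift $\mu=h(\beta)-H>0$. Hence $E_Q\tau<\infty$ and $\inf_n\Sigma_n>-\infty$ a.s. By (10),
$$\mathbb E\Big[W_N;\ \max_{n\le N}W_n\le e^u\Big]=Q\Big(\max_{n\le N}W_n\le e^u\Big)\le Q(\tau>N).$$
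Doob's and Markov's inequalities give
$$\mathbb P\big(W_N>y\Psi(N)\big)\le e^{-u}+\frac{Q(\tau>N)}{y\,\Psi(N)}.$$
It therefore suffices to prove that $Q(\tau>t)=O(\Psi(t))$ for each fixed $u$. Estimates of this kind are classical (see [DS]); we give a direct proof.

We use the following observation twice.

> $(*)$ If $\rho:[0,\infty)\to[0,1]$ satisfies $\rho(3t)\le C\Psi(t)+o(1)\rho(t)$ as $t\to\infty$, then $\rho=O(\Psi)$.

Indeed, $v=\rho/\Psi$ is locally bounded, and by doubling $v(3t)\le C'+v(t)/2$ for large $t$.

We have $Q(\log\zeta_{1,S_1}<-t)=\mathbb E[\zeta;\,\zeta<e^{-t}]\le e^{-t}$. Together with (3) and doubling, this gives $Q(\xi_1<-t)=O(\Psi(t))$.

Let $\rho(t)=Q(\min_{n\le\tau}\Sigma_n<-t)$. Suppose the walk goes below $-3t$ before $\tau$. One possibility is that $\xi_n<-t$ for some $n\le\tau$. Otherwise, the walk is at or above $-2t$ when it first goes below $-t$, and it later descends by more than $t$ from there. By a union bound and the strong Markov property,
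$$\rho(3t)\le E_Q[\tau]\,Q(\xi_1<-t)+\rho(t)\,Q\big(\inf_n\Sigma_n<-t\big).$$
By $(*)$, $\rho=O(\Psi)$.

Finally, on $\{\tau>3t\}$, either $\Sigma_{\lfloor t\rfloor}<-\mu t$ or $\Sigma_{\lfloor3t\rfloor}-\Sigma_{\lfloor t\rfloor}\le u+\mu t$. The latter event is independent of $\{\tau>t\}$, and its probability tends to zero by the law of large numbers. Thus
$$Q(\tau>3t)\le\rho(\mu t)+o(1)\,Q(\tau>t).$$
By doubling, $\rho(\mu t)=O(\Psi(t))$. A second application of $(*)$ completes the proof. ∎

## References

[AHM] G. Alsmeyer, Y. Hu, B. Mallein, *The Derrida–Retaux model on a geometric Galton–Watson tree*, arXiv:2502.02991.

[Ba] E. Bates, *Localization of directed polymers with general reference walk*, Electron. J. Probab. 23 (2018), no. 30.

[Bi] M. Birkner, *A condition for weak disorder for directed polymers in random environment*, Electron. Commun. Probab. 9 (2004), 22–25.

[C] F. Comets, *Weak disorder for low dimensional polymers: the model of stable laws*, Markov Process. Related Fields 13 (2007); arXiv:math/0603390.

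[CY] F. Comets, N. Yoshida, *Directed polymers in random environment are diffusive at weak disorder*, Ann. Probab. 34 (2006), 1746–1770.

[DR] B. Derrida, M. Retaux, *The depinning transition in presence of disorder: a toy model*, J. Stat. Phys. 156 (2014), 268–290.

[DS] D. Denisov, V. Shneer, *Asymptotics for the first passage times of Lévy processes and random walks*, J. Appl. Probab. 50 (2013), 64–84.

[HMP] Y. Hu, B. Mallein, M. Pain, *An exactly solvable continuous-time Derrida–Retaux model*, Comm. Math. Phys. 375 (2020); arXiv:1811.08749.

[JL1] S. Junk, H. Lacoin, *Strong disorder and very strong disorder are equivalent for directed polymers*, arXiv:2402.02562.

[JL2] S. Junk, H. Lacoin, *Coincidence of critical points for directed polymers for general environments and random walks*, Orbita Math. 3 (2026), 89–125.

[LZ] Z. Li, R. Zhang, *Asymptotic behavior of the generalized Derrida–Retaux recursive model*, arXiv:2411.13068.

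[V] R. Viveros, *Directed polymer for very heavy tailed random walks*, Ann. Appl. Probab. 33 (2023), 490–506. Numbering follows arXiv:2003.14280.
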